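\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{cor}{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tr}{^{\mathsf T}}

\begin{document}

\title{A short proof of the circular flow theorem for highly edge connected signed graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives a short proof of Zhu's theorem that $\Phi_c(G,\sigma)\le 2+\frac1k$ whenever the signed graph $(G,\sigma)$ is $(12k-1)$-edge connected and essentially $(2k+1)$-unbalanced. The proof uses no modulo orientations and no matching theory, and it works already for edge connectivity $8k+3$.
\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a finite graph, with loops and parallel edges allowed. A {\em circulation} $f$ in $G$ consists of an orientation of $G$ and a real value $f(e)$ on each edge. Its {\em boundary} at a vertex $v$ is
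\begin{equation}\label{boundary}
\partial f(v)=\sum_{e\in E^+(v)}f(e)-\sum_{e\in E^-(v)}f(e),
\end{equation}
where $E^+(v)$ and $E^-(v)$ list the edges directed away from $v$ and towards $v$, a loop being listed once for each of its ends. We call $f$ a {\em flow} if $\partial f$ vanishes, and a {\em circular $r$-flow} if in addition $1\le |f(e)|\le r-1$ on all edges. The smallest $r$ for which such a flow exists is the {\em circular flow number} $\Phi_c(G)$ \cite{GTZ}.

Much of the work on this parameter goes back to a conjecture of Jaeger \cite{Jaeger84}, whose case $k=1$ is Tutte's $3$-flow conjecture.
\begin{itemize}
\item {\bf Circular flow conjecture}: Edge connectivity $4k$ implies $\Phi_c(G)\le 2+\frac1k$.
\end{itemize}
Han, Li, Wu and Zhang \cite{HLWZ} disproved it for $k\ge3$, but it becomes true with a larger connectivity. Thomassen \cite{Thomassen} obtained a bound quadratic in $k$, and Lov\'asz, Thomassen, Wu and Zhang \cite{LTWZ} lowered it to $6k$. Recently Jafari \cite{Jafari} reached $4k+2$, using a lattice method of Alon, Buci\'c and Davies, and Naserasr \cite{Naserasr} recast this argument in terms of electrical networks. All these proofs work with congruences. The central notion is that of a {\em modulo $(2k+1)$-orientation}, in which the out-degree and in-degree of each vertex are congruent modulo $2k+1$.

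In a {\em signed graph} $(G,\sigma)$, the map $\sigma:E\to\{1,-1\}$ declares each edge {\em positive} or {\em negative}. A positive edge is oriented as usual. A negative edge is directed either away from both its ends (a {\em sink edge}) or towards both its ends (a {\em source edge}). Formula (\ref{boundary}) then defines boundaries, flows and $\Phi_c(G,\sigma)$. To {\em switch} a set $X\subseteq V$ is to change the sign of each edge with exactly one end in $X$, and signed graphs related in this way are {\em equivalent}. Switching preserves $\Phi_c$: reversing all edge ends at the vertices of $X$ carries flows to flows. A signed graph is {\em essentially $(2k+1)$-unbalanced} if, in each equivalent signed graph, the number of negative edges is even or is at least $2k+1$. Zhu \cite{Zhu} introduced this condition and proved the following.

\begin{theorem}[Zhu]\label{zhu}
For each integer $k\ge1$, the bound $\Phi_c(G,\sigma)\le2+\frac1k$ holds for all $(12k-1)$-edge connected, essentially $(2k+1)$-unbalanced signed graphs.
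\end{theorem}

Zhu obtains a flow modulo $2k+1$ from the theorem of \cite{LTWZ}, and then turns it into an integer flow. Later work has kept these two stages. For the first stage, the connectivity needed for a modulo $(2k+1)$-orientation was lowered to $8$ for $k=1$ by Wu, Ye, Zang and Zhang \cite{WYZZ}, to $12k-4$ by Lu, Miao, Tian and Zhang \cite{LMTZ}, and to $4k+4$ by Jafari \cite{Jafari}. For the second stage, Cheng, Lu, Luo and Zhang \cite{CLLZ} used vertex splitting and Tutte's $f$-factor theorem to convert any such orientation into a circular $(2+\frac1k)$-flow, provided the odd edge connectivity is at least $2k+1$.

We construct the flow directly, by choosing an orientation that minimizes a quadratic form. Apart from Euler tours and linear algebra, the only tool is the tree packing theorem.

Several ingredients are borrowed. The choice of signature, and the choice of directions and values on the negative edges along an Euler tour, are Zhu's \cite{Zhu}. The idea of minimizing a suitably weighted energy comes from Naserasr's version \cite[Section 3]{Naserasr} of the method of Alon, Buci\'c, Davies and Jafari, and Lemma \ref{weights} is a variant of a lemma there. Such weights also occur in maximum entropy distributions on spanning trees \cite{AGMOS}.

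There are two new points. First, we minimize over orientations rather than over a lattice. The lower bound on the flow values then comes from reversing one edge, and the upper bound from the fact that each edge lies in a directed cycle or a directed cut. This removes the congruences, and with them all rounding and conversion steps. Second, a triangle inequality replaces Zhu's case analysis of the segments of the Euler tour.

Since $8k+3\le 12k-1$, the result below contains Theorem \ref{zhu}. Our contribution is its proof, as the better constant $4k+4$ follows from \cite{Jafari} and \cite{CLLZ} together.

\begin{theorem}\label{main}
For each integer $k\ge1$, the bound $\Phi_c(G,\sigma)\le2+\frac1k$ holds for all $(8k+3)$-edge connected, essentially $(2k+1)$-unbalanced signed graphs.
\end{theorem}

\section{Spanning trees and circulations with prescribed boundary}

From now on $k$ is a positive integer and $m=2k+1$. In this section $R$ is an unsigned loopless $2m$-edge connected graph with vertex set $V$. For $X\subseteq V$, we write $d_R(X)$ for the number of edges of $R$ with exactly one end in $X$, and $\beta(X)=\sum_{v\in X}\beta(v)$ for any $\beta:V\to\R$.

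\begin{theorem}[Nash-Williams \cite{NW}, Tutte \cite{Tutte}]\label{packing}
A graph has $m$ edge disjoint spanning trees if and only if, for every partition of its vertex set into $s$ nonempty parts, at least $m(s-1)$ edges join distinct parts.
\end{theorem}

In $R$, a partition into $s\ge2$ parts is crossed by at least $ms$ edges. Hence $R$ has $m$ edge disjoint spanning trees, and they can be chosen to avoid any one given edge.

Suppose $|V|\ge2$, and fix a vertex $z$. For an edge $e$ directed from $u$ to $v$, let $a_e\in\R^{V\setminus\{z\}}$ be the vector $\mathbf 1_u-\mathbf 1_v$ with its $z$-coordinate omitted. Given positive weights $w_e$ on the edges, put
\[
L=L(w)=\sum_{e\in E(R)}w_e\,a_ea_e\tr .
\]
This matrix is independent of the directions of the edges. By the matrix-tree theorem, $\det L=\sum_T\prod_{e\in T}w_e$, summed over the spanning trees $T$ of $R$. So $L$, which is clearly positive semidefinite, is positive definite.

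\begin{lemma}\label{weights}
The weights can be chosen so that $w_e\,a_e\tr L^{-1}a_e\le \frac1m$ for every edge $e$.
\end{lemma}

\begin{proof}
For $w\in(0,1]^{E(R)}$, let
\[
F(w)=\frac{(\det L(w))^m}{\prod_e w_e}.
\]
Given $w$, take $m$ edge disjoint spanning trees avoiding an edge $e_0$ of least weight. Each of them contributes a term to $\det L$, so $(\det L)^m\ge\prod_{e\ne e_0}w_e$. Thus $F(w)\ge 1/\min_e w_e$, and therefore the continuous function $F$ attains a minimum on $(0,1]^{E(R)}$.

Let $w$ be a minimizer, let $e$ be an edge, and put $p=w_e\,a_e\tr L^{-1}a_e$. For $0\le t<1$, multiplying $w_e$ by $1-t$ replaces $\det L$ by
\[
\det(L-t\,w_e\,a_ea_e\tr)=(1-tp)\det L .
\]
By minimality, $(1-tp)^m\ge1-t$. Comparing derivatives at $t=0$ gives $mp\le1$.
\end{proof}

\begin{theorem}\label{prescribed}
Let $\beta:V\to\R$ satisfy $\beta(V)=0$ and $|\beta(X)|\le k\,d_R(X)+1$ for every nonempty proper subset $X$ of $V$. Then $R$ has a circulation $f$ with $\partial f=\beta$ and $k\le f(e)\le k+1$ for every edge $e$.
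\end{theorem}

\begin{proof}
We may assume $|V|\ge2$. Take the weights of Lemma \ref{weights}, and give $\R^{V\setminus\{z\}}$ the inner product $\langle x,y\rangle=x\tr L^{-1}y$, with norm $\|\cdot\|$. View $\beta$ as a vector in this space by omitting $\beta(z)$. For an orientation $D$ of $R$, let
\[
b_D=\frac m2\sum_{e\in E(R)} a_e-\beta ,
\]
where each $a_e$ is taken with the direction that $e$ has in $D$. Fix $D$ with $\|b_D\|$ as small as possible, write $b=b_D$, and define a circulation with orientation $D$ by
\[
f(e)=\frac m2-w_e\langle a_e,b\rangle .
\]
Then $\sum_e f(e)a_e=\frac m2\sum_e a_e-LL^{-1}b=\beta$. So $\partial f$ and $\beta$ agree on $V\setminus\{z\}$. They also agree at $z$, because both have sum zero.

Let $e$ be an edge and $\varepsilon\in\{1,-1\}$. If some orientation $D'$ has $b_{D'}=b-\varepsilon m a_e$, then expanding $\|b-\varepsilon ma_e\|^2\ge\|b\|^2$ gives
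\begin{equation}\label{key}
\varepsilon\, w_e\langle a_e,b\rangle\le\frac m2\,w_e\|a_e\|^2\le\frac12 .
\end{equation}
Reversing $e$ changes $b$ into $b-ma_e$. So (\ref{key}) holds with $\varepsilon=1$, and $f(e)\ge k$ for every edge $e$.

For the upper bound, let $e$ be directed from $u$ to $v$. Suppose $D$ has a directed path from $v$ to $u$. The vectors of its edges add up to $-a_e$, so reversing the path changes $b$ into $b+ma_e$. Then (\ref{key}) holds with $\varepsilon=-1$, that is, $f(e)\le k+1$.

Suppose there is no such path. Let $X$ be the set of vertices from which $u$ can be reached in $D$, so that $u\in X$ and $v\notin X$. No edge enters $X$. Hence $d_R(X)$ edges leave $X$, one of them is $e$, and each has value at least $k$. It follows that
\[
f(e)+k\,(d_R(X)-1)\le\partial f(X)=\beta(X)\le k\,d_R(X)+1 ,
\]
and again $f(e)\le k+1$.
\end{proof}

\section{Circular flow number}

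We find a flow with all values in $[k,k+1]$; dividing it by $k$ gives a circular $(2+\frac1k)$-flow. The negative edges are treated first, and Theorem \ref{prescribed} then takes care of the positive ones.

\begin{proof}[Proof of Theorem \ref{main}]
Positive loops may be given the value $k$ and ignored. Switch so that the set $Q$ of negative edges is as small as possible, and let $R$ be the spanning subgraph formed by the positive edges. By hypothesis, $|Q|$ is even or $|Q|\ge2k+1$. At least half of the edges of each cut are positive, since otherwise switching one side of the cut would make $Q$ smaller. Thus $R$ has edge connectivity at least $4k+2=2m$, and it has edge disjoint spanning trees $T_1,\dots,T_{2k+1}$.

\begin{claim}\label{negative}
There is a circulation $g$ on $Q$, with values in $\{k,k+1\}$, such that $\partial g(V)=0$ and $|\partial g(X)|\le k\,d_R(X)+1$ for every nonempty proper subset $X$ of $V$.
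\end{claim}

\begin{proof}
Let $H$ be the sum modulo $2$ of the fundamental cycles, with respect to $T_1$, of the edges in $Q\cup T_2$. All degrees in $H$ are even, and $Q\cup T_2\subseteq H\subseteq Q\cup T_1\cup T_2$. So $H$ is connected and has an Euler tour, starting at $v_0$, say.

Orient the edges in the order of the tour. Direct the first edge away from $v_0$. At each later passage through a vertex, orient the next edge so that, of the two edge ends used, one is directed towards the vertex and the other away from it. The negative edges then become sink edges and source edges alternately, beginning with a sink edge. Give each edge of $H$ the value $k$. The boundary is zero at every vertex other than $v_0$. Summing over all vertices shows that at $v_0$ it is $0$ if $|Q|$ is even, and $2k$ if $|Q|$ is odd.

If $|Q|$ is odd, there are $(|Q|-1)/2\ge k$ source edges, and we raise the value of $k$ of them to $k+1$. This subtracts from the boundary a nonnegative function with sum $2k$. For either parity, the resulting circulation $h$ in $H$ satisfies
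\[
\partial h(V)=0\qquad\text{and}\qquad|\partial h(X)|\le2k\quad\text{for all }X\subseteq V .
\]

Let $g$ be the restriction of $h$ to $Q$. A positive edge of $H$ contributes $\pm k$ to $\partial h(X)$ if it has exactly one end in $X$, and $0$ otherwise. In particular $\partial g(V)=0$. If $\emptyset\ne X\ne V$, each of the $2k-1$ trees $T_3,\dots,T_{2k+1}$ has an edge with exactly one end in $X$, and none of these edges lies in $H$. Therefore
\[
|\partial g(X)|\le 2k+k\bigl(d_R(X)-(2k-1)\bigr)=k\,d_R(X)+k(3-2k)\le k\,d_R(X)+1 .\qedhere
\]
\end{proof}

Apply Theorem \ref{prescribed} to $R$ with $\beta=-\partial g$. The circulation $f$ that it provides on $R$, together with $g$ on $Q$, is a flow in $(G,\sigma)$ with all values in $[k,k+1]$.
\end{proof}

The integer form of the theorem, which Zhu also proves, follows at once.

\begin{cor}
Under the hypotheses of Theorem \ref{main}, $(G,\sigma)$ has a flow with values in $\{k,k+1\}$, and it has a modulo $(2k+1)$-orientation.
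\end{cor}

\begin{proof}
Keep $g$ and the orientation of $R$ found above. The system $\partial f=-\partial g$, $k\le f\le k+1$ is solvable and has integer data. The incidence matrix of a digraph is totally unimodular, so there is an integer solution. Now reverse all edges of value $k+1$. As $k+1\equiv-k\pmod{2k+1}$ and $k$ is coprime to $2k+1$, the result is a modulo $(2k+1)$-orientation.
\end{proof}

Zhu \cite{Zhu} asked for the least edge connectivity $\psi(k)$ for which Theorem \ref{zhu} holds. By \cite{HLWZ}, \cite{Jafari} and \cite{CLLZ}, we have $4k+2\le\psi(k)\le4k+4$ for $k\ge5$. The proof above loses a factor of two when it passes from $G$ to $R$. We do not know whether an equally short argument gives $4k+O(1)$.

\end{document}
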